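\documentclass[12pt,amsmath,amssymb,aps,nofootinbib]{revtex4}
\newcommand{\met}{E_T^{\rm miss}}
\newcommand{\vmet}{\vec p_T^{\;\rm miss}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\nt}{\tilde\chi^0}

\begin{document}
\title{Decay-independent bounds on stop/sbottom pair signatures in the NMSSM}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive lower bounds on the missing momentum signal of stop and sbottom pairs in the
next-to-minimal supersymmetric standard model (NMSSM). They hold at parton level for
every decay chain and every production spectrum. If the invisible products of each
squark carry momentum at least $p_0$ in its rest frame, the fraction of events with
$\met>x$ is at least $\sqrt{1-\xi^2}-\xi^2\,{\rm arccosh}(1/\xi)$, where
$\xi=x/2p_0<1$. For any cascade, at least half of the events have
$\met\ge(m_{\nt_1}/m_{\tilde q})Q_T$, where $Q_T$ is the recoil of the squark pair.
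Both bounds are optimal. We extend the first to mixed decays, where it is linear in the
branching fraction, and to final states with b-jets. The bounds cover topologies that
simplified model reinterpretations must discard. They do not include vetoes or detector
effects, and we do not claim a new experimental mass limit.
\end{abstract}
\maketitle

\section{Introduction}

The Higgs boson mass of 125 GeV \cite{higgs} calls for heavy or strongly mixed stops in
the minimal supersymmetric standard model (MSSM), whereas naturalness prefers a light
third generation \cite{natural}. The NMSSM eases this conflict through an extra
tree-level contribution to the Higgs mass \cite{review}. Its additional neutralino and
Higgs states also lengthen the squark decay chains, which makes light stops and
sbottoms harder to exclude.

In Ref.~\cite{BYY}, Bi, Yan and Yin confronted 552 NMSSM parameter points with the
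7 TeV LHC searches. They found that searches for b-jets and missing transverse momentum
(MET) exclude many points with stops up to about 500 GeV. Other points survived because
their decays are shared among several cascades. The authors pointed to
$t\bar thh\nt_1\nt_1$ and $t\bar tW^+W^-\nt_1\nt_1$ as channels that may need new
strategies.

The limits in simplified models have since reached about 1.3 TeV for direct decays to a
light neutralino \cite{direct}. They are about 1.2 TeV for stop cascades with Higgs or
$Z$ bosons and 0.9 TeV for $\tilde b\to tW\nt_1$ \cite{cascade}. Each limit assumes a
particular topology and spectrum. When such results are applied to a full model
\cite{smodels}, an event counts only if its pair of decay chains matches a topology
that has been simulated. Otherwise the point must be simulated anew. In
Ref.~\cite{Bagnaschi}, it was found that the simplified model approach still leaves
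open some spectra with stops near 200 GeV.

Several works have looked for statements that do not depend on the decays. Higgs
couplings exclude two stops both lighter than about 400 GeV, but have a blind spot for
the lighter one \cite{FanReece}. Stoponium searches require a narrow stop
\cite{BatellJung}. The coverage of general gluino cascades was studied by simulation in
Ref.~\cite{Evans}, and spectra that suppress MET were constructed in
Refs.~\cite{stealth,ET}.

The analytic results closest to ours concern two limits. In the first, the parents are
taken to be at rest \cite{threshold}. In the second, the lightest supersymmetric
particle (LSP) is nearly at rest in the parent frame, so that
$\met\simeq(m_{\nt_1}/m_{\tilde q})Q_T$ \cite{corridor}. The leading correction for
small LSP momentum was given in Ref.~\cite{RJR}. Neither limit describes a generic
NMSSM event.

In this work we show that both approximations lead to exact inequalities. First, among
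all cascades whose invisible momentum is at least $p_0$, and all production spectra,
the softest MET distribution is that of a two-body decay of squarks at rest. Second,
the recoil relation of the compressed limit is a lower bound on the median of MET for
every cascade and mass spectrum. To our knowledge neither result has appeared before.
They give a guaranteed signal over the whole parameter space, where earlier treatments
cover sampled points or listed topologies. They do not raise the mass limits of
Refs.~\cite{direct,cascade}, because the published searches also apply cuts that we
have not bounded.

Section II states our assumptions and describes the kinematics of NMSSM cascades. In
Sec.~III we prove the bounds and apply them to the benchmark points of Ref.~\cite{BYY}.
We conclude in Sec.~IV.

\section{The NMSSM}

The singlet superfield enters the superpotential through \cite{review}
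\begin{equation}
W\supset\lambda\hat S\hat H_u\hat H_d+\frac{\kappa}{3}\hat S^3 .
\end{equation}
The spectrum contains five neutralinos, two charginos and five neutral Higgs bosons,
any of which may appear in a squark cascade. We denote the squark mass by $M$ and the
mass of the LSP $\nt_1$ by $m$.

\subsection{The parameter space}
\label{assume}

We allow any masses, mixings and branching fractions, under the following assumptions.
\begin{itemize}
\item R-parity is conserved and the cascades are prompt.
\item The squarks are treated in the narrow width approximation. Since they have spin
zero, the two decays are independent of each other and of the production. Each is
rotationally invariant in the squark rest frame. Radiation within the production or
within a decay is allowed.
\item We work at parton level. The vector $\vmet$, of length $\met$, is the total
transverse momentum of the LSPs and neutrinos.
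\item For the recoil bound of Sec.~\ref{recoil} only, CP violation in the decays is
neglected.
\end{itemize}

\subsection{The invisible momentum of a cascade}
\label{chain}

Let $k$ be the total four-momentum of the invisible products of one squark. In the
squark rest frame,
\begin{equation}
k=(E,\,p\,\vec n),\qquad E\ge m .
\label{kdef}
\end{equation}
The direction $\vec n$ is uniform on the sphere and independent of all rotational
invariants of the decay, including $E$, $p$ and the decay channel. A cascade therefore
affects MET only through the distribution of $(E,p)$. Three properties of this
distribution are useful. In this subsection we consider decays without neutrinos, so
that $k$ is the LSP momentum.

Suppose that in step $j$ a sparticle of mass $M_j$ decays to one of mass $M_{j+1}$ and
a system of invariant mass $m_j$. The rapidity $\zeta_j$ of the daughter in the frame
of its parent is given by
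\begin{equation}
\cosh\zeta_j=\frac{M_j^2+M_{j+1}^2-m_j^2}{2M_jM_{j+1}} .
\end{equation}
Its rapidity $Y_j$ in the squark frame obeys
\begin{equation}
\cosh Y_j=\cosh Y_{j-1}\cosh\zeta_j+\sinh Y_{j-1}\sinh\zeta_j\cos\theta_j ,
\label{compose}
\end{equation}
where $Y_0=0$ and $\theta_j$ is the helicity angle. This is the law of cosines of
hyperbolic space. The triangle inequality gives the first property: for any spin
correlations,
\begin{equation}
m\sinh\Big(2\max_j\zeta_j-\sum_j\zeta_j\Big)\le p\le m\sinh\sum_j\zeta_j .
\label{triangle}
\end{equation}

Second, the two-body decay of a spin-1/2 particle has the angular density
$(1+A\cos\theta_j)/2$ with $|A|\le1$, whatever happened earlier in the chain. Hence
$\cos\theta_j\ge0$ with probability at least $1/4$. For a chain of $n$ two-body steps,
Eq.~(\ref{compose}) gives
\begin{equation}
\Prob\Big(p\ge\sqrt{\bar E^2-m^2}\Big)\ge4^{1-n},\qquad
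\bar E=m\prod_j\cosh\zeta_j .
\label{product}
\end{equation}

Third, the decay $\nt_i\to\nt_jX$, with $X$ a $Z$ or a neutral Higgs boson, is
isotropic at tree level even for a polarized neutralino \cite{ChoiKim}. After summing
over final spins, the term that depends on the spin of $\nt_i$ is proportional to
$|g_L|^2-|g_R|^2$, and the Majorana condition makes the two chiral couplings equal in
modulus. Such a step is thus independent of the rest of the event. It costs a factor
$1/2$ in place of $1/4$ in Eq.~(\ref{product}).

\section{Bounds on the LHC signals}

\subsection{Production and decay of the stop/sbottom pair}

We fix the two squark momenta $P_1$ and $P_2$. A bound that holds for all $P_1,P_2$ can
be averaged over any production spectrum. It is then independent of the parton
distributions, the collider energy and the QCD corrections to production.

Let $\vec e$ be a unit vector in the transverse plane with azimuth $\phi$, and define
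\begin{equation}
w_i=\vec P_i\cdot\vec e/M,\qquad c_i=\sqrt{1+w_i^2}\ge1 .
\end{equation}
In the rest frame of squark $i$, the four-vector $(0,\vec e\,)$ has time component
$-w_i$, so its spatial part has length $c_i$. The component of $\vec n_i$ along a fixed
axis is uniform on $[-1,1]$. Contracting $(0,\vec e\,)$ with Eq.~(\ref{kdef}), we find
\begin{equation}
\vmet\cdot\vec e=E_1w_1+E_2w_2+p_1c_1U_1+p_2c_2U_2 ,
\label{proj}
\end{equation}
where $U_1$ and $U_2$ are independent and uniform on $[-1,1]$. One-dimensional
projections were used in Ref.~\cite{MatchevPark} to build mass variables insensitive to
the recoil. Here we need all directions at once, because the searches cut on the length
of $\vmet$.

For a threshold $x>0$, define
\begin{equation}
g(s)=\frac{|s|}{\sqrt{s^2-x^2}}\quad\text{for }|s|>x,\qquad
g(s)=0\quad\text{otherwise}.
\end{equation}
Every transverse vector $\vec v$ satisfies the Abel inversion formula
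\begin{equation}
\int_0^\pi\frac{d\phi}{\pi}\,g(\vec v\cdot\vec e\,)=
\begin{cases}1,&v>x,\\0,&v\le x.\end{cases}
\label{abel}
\end{equation}
Indeed, for $v>x$ the substitution $t=(\vec v\cdot\vec e\,)^2$ turns the integral into
$\pi^{-1}\int_{x^2}^{v^2}dt\,[(v^2-t)(t-x^2)]^{-1/2}=1$. Since $g\ge0$, the angular
integral commutes with the average over decays:
\begin{equation}
\Prob(\met>x)=\int_0^\pi\frac{d\phi}{\pi}\,
\big\langle g(\vmet\cdot\vec e\,)\big\rangle .
\label{master}
\end{equation}

\subsection{Bounds on stop/sbottom pair signatures}

\subsubsection{Final states with missing momentum}
\label{inclusive}

We write $z_+=\max(z,0)$ and introduce the function
\begin{equation}
T(\xi)=\sqrt{1-\xi^2}-\xi^2\,{\rm arccosh}\frac1\xi\quad(0<\xi<1),\qquad
T(\xi)=0\quad(\xi\ge1).
\end{equation}
For $\alpha_1,\alpha_2\ge0$, with $R=\alpha_1+\alpha_2$ and $d=|\alpha_1-\alpha_2|$, let
\begin{equation}
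F_x(\alpha_1,\alpha_2)=\max\left\{
\frac{R^2\,T(x/R)-d^2}{4\alpha_1\alpha_2},\;
\Big(1-\frac{x}{\max(\alpha_1,\alpha_2)}\Big)_+^{1/2}\right\}.
\label{Fdef}
\end{equation}
An entry with a vanishing denominator is set to zero. Our first result is that, for any
squark momenta and any values of $(E_i,p_i)$,
\begin{equation}
\Prob(\met>x)\ \ge\ \int_0^\pi\frac{d\phi}{\pi}\,F_x(p_1c_1,p_2c_2)\ \ge\ F_x(p_1,p_2).
\label{bound1}
\end{equation}
The difficulty is that a boost can lower MET in a given event, and that $g$ is not
monotonic in $|s|$. By Eqs.~(\ref{proj}) and (\ref{master}), it is enough to prove
\begin{equation}
\big\langle g(a+\alpha_1U_1+\alpha_2U_2)\big\rangle\ge F_x(\alpha_1,\alpha_2)
\quad\text{for every real }a,
\label{oned}
\end{equation}
and to show that $F_x$ is nondecreasing in each argument. By symmetry we take $a\ge0$.

\emph{The second entry of Eq.~(\ref{Fdef}).} The function
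$G(s)={\rm sgn}(s)(s^2-x^2)_+^{1/2}$ is a primitive of $g$. For $\alpha>x$,
\begin{equation}
2\alpha\,\langle g(a+\alpha U)\rangle=G(a+\alpha)-G(a-\alpha).
\end{equation}
For $a\le\alpha-x$ the right side equals $G(\alpha+a)+G(\alpha-a)$. This decreases with
$a$, because $G$ is concave on $[x,\infty)$. For $|a-\alpha|\le x$ it equals
$G(a+\alpha)$, which increases with $a$. For $a\ge\alpha+x$ it is at least $2\alpha$,
because $g\ge1$ on the whole interval. The minimum is therefore
$G(2\alpha-x)=2\alpha\sqrt{1-x/\alpha}$, and
\begin{equation}
\langle g(a+\alpha U)\rangle\ge(1-x/\alpha)_+^{1/2}\quad\text{for every }a .
\label{single}
\end{equation}
In Eq.~(\ref{oned}) we condition on the term with the smaller coefficient and absorb it
into $a$. This gives the second entry.

\emph{The first entry.} It is not positive for $R\le x$, so we assume $R>x$ and
$\alpha_1\alpha_2>0$. Put $\psi(s)=s-G(s)$ and $\Psi(s)=\int_0^s\psi(t)\,dt$. The
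function $\Psi$ is even, nonnegative and increasing in $|s|$, and $\Psi''=1-g$.
Integrating over $U_1$ and $U_2$ gives
\begin{equation}
1-\langle g\rangle=\frac{N}{4\alpha_1\alpha_2},\qquad
N=\Psi(a+R)+\Psi(a-R)-\Psi(a+d)-\Psi(a-d).
\label{Ndef}
\end{equation}
We claim that $N\le2\Psi(R)$. The function $\psi$ equals $s$ on $[0,x]$ and
$x^2/(s+\sqrt{s^2-x^2})$ beyond. Thus $\psi$ decreases for $s\ge x$, and $\psi(s)/s$ is
nonincreasing for all $s>0$. It follows that $\psi(t)\ge t\,\psi(R)/R$ for
$0\le t\le R$, and so
\begin{equation}
\psi(R+t)\le\psi(R)\le\psi(R-t)+\psi(t),\qquad R\,\psi(R)\le2\Psi(R).
\label{psiprop}
\end{equation}
If $a\le R$, the first relation gives
\begin{equation}
\Psi(R+a)+\Psi(R-a)-2\Psi(R)=\int_0^a[\psi(R+t)-\psi(R-t)]\,dt\le\Psi(a)\le\Psi(a+d).
\end{equation}
If $a\ge R$, then $\Psi(a-R)\le\Psi(a-d)$, and the second relation gives
\begin{equation}
\Psi(a+R)-\Psi(a+d)\le\int_a^{a+R}\psi(t)\,dt\le R\,\psi(R)\le2\Psi(R).
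\end{equation}
In both cases $N\le2\Psi(R)$. Writing $R=x\cosh u$, direct integration yields
\begin{equation}
\psi(R)=xe^{-u},\qquad 2\Psi(R)=R\,\psi(R)+x^2u=R^2\,[1-T(x/R)] .
\label{closed}
\end{equation}
Since $4\alpha_1\alpha_2=R^2-d^2$, the first entry of Eq.~(\ref{Fdef}) equals
$1-\Psi(R)/(2\alpha_1\alpha_2)$. This completes the proof of Eq.~(\ref{oned}).

\emph{Monotonicity.} The second entry is nonnegative and nondecreasing. The first entry
has a nonnegative derivative in $\alpha_i$ if $\alpha_i\psi(R)\le\Psi(R)$. By
Eq.~(\ref{closed}) and $\alpha_i\le(R+d)/2$, this holds whenever $d\le xue^u$. Where
the first entry is positive, we have
\begin{equation}
d^2<R^2\,T(x/R)=2x^2\int_0^u\sinh^2t\,dt\le2x^2u^2\int_0^ue^{2t}dt\le x^2u^2e^{2u},
\end{equation}
using $\sinh t\le te^t$. The first entry is thus nondecreasing wherever it is positive,
and it stays positive as either argument grows. Hence $F_x$ is nondecreasing, and
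Eq.~(\ref{bound1}) is proved.

We draw four consequences.
\begin{itemize}
\item If both cascades have $p\ge p_0$, then
\begin{equation}
\Prob(\met>x)\ge T\Big(\frac{x}{2p_0}\Big).
\label{sharp}
\end{equation}
For example, more than 53\% of the events have $\met>p_0$. The bound is optimal for
every $x$. For squarks at rest with $p_1=p_2=p_0$, we have $a=d=0$ and $N=2\Psi(R)$, so
equality holds.

\item At leading order the squarks are back to back, and $c_1=c_2=c$. For a two-body
decay with momentum $p_0$ and no neutrinos we again have $a=d=0$. Its acceptance is
then exactly $\int_0^\pi(d\phi/\pi)\,T(x/2p_0c)$. By the first inequality in
Eq.~(\ref{bound1}), every cascade with $p\ge p_0$ passes a MET cut at least as often as
this simplified model with the same squark mass.

\item Suppose only that a fraction $f$ of the decays has $p\ge p_0$, and that nothing
is known about the others. Averaging Eq.~(\ref{bound1}) gives
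\begin{equation}
\Prob(\met>x)\ge f^2\,T\Big(\frac{x}{2p_0}\Big)
+2f(1-f)\Big(1-\frac{x}{p_0}\Big)_+^{1/2}.
\label{mixed}
\end{equation}
For $x<p_0$ the guaranteed rate is linear in $f$ at small $f$, whereas a symmetric
simplified model contributes only at order $f^2$. Equations~(\ref{triangle}) and
(\ref{product}) supply $f$ and $p_0$ from a mass spectrum and a decay table.

\item The proof used only that two contributions to $\vmet$ are independent and
isotropic in some rest frames. We may therefore apply it to a last step
$\nt_i\to\nt_1X$ on each side, with $X$ a $Z$ or Higgs boson that decays without
neutrinos. We condition on the rest of the event, whose neutrinos only shift $a$. Then
Eq.~(\ref{sharp}) holds with $p_0$ the smaller of the two decay momenta. It also holds
after arbitrary cuts on the top quarks and on the other particles emitted earlier. For
instance, take $t\bar thh\nt_1\nt_1$ with $m_{\nt_2}=600$ GeV and $m=100$ GeV, so that
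$p_0=278$ GeV. At least 60\% of such events have $\met>250$ GeV, for any stop mass and
any route to $\nt_2$.
\end{itemize}

\subsubsection{Final states with a hard recoil}
\label{recoil}

Equation~(\ref{bound1}) is weak when $p$ is small. In that case MET comes from the
recoil $\vec Q_T=\vec P_{1T}+\vec P_{2T}$ against initial state radiation. Choose
$\vec e$ along $\vec Q_T$. Our second result is that, for any $P_1,P_2$, any cascade
and any $s\ge0$,
\begin{equation}
\Prob\Big(\vmet\cdot\vec e\ge\frac mMQ_T+s\Big)\ \ge\
\frac12\,\Prob\big(|p_1U_1+p_2U_2|\ge s\big).
\label{bound2}
\end{equation}
Here both sides are averaged over the decays. The inequality can fail for fixed
$(E_i,p_i)$, since an energetic LSP from a squark moving against $\vec Q_T$ reduces the
projection. The proof pairs each such event with the one in which the two decays are
exchanged.

We have $w_1+w_2=Q_T/M\ge0$, and we label the squarks so that $w_1\ge|w_2|$. Fix two
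decay outcomes $(m+\delta,p)$ and $(m+\delta',p')$ with $\delta'\ge\delta\ge0$. By CP
invariance, their two assignments to the squarks are equally likely. According to
Eq.~(\ref{proj}), the quantity $\vmet\cdot\vec e-mQ_T/M$ is $a+V$ for one assignment
and $a'+V'$ for the other, where
\begin{align}
a&=\delta w_1+\delta'w_2,& V&=p\,c_1U_1+p'c_2U_2,\nonumber\\
a'&=\delta'w_1+\delta w_2,& V'&=p'c_1U_1+p\,c_2U_2 .
\end{align}
Since $a'\pm a=(\delta'\pm\delta)(w_1\pm w_2)\ge0$, we have $a'\ge|a|$. We must show
that
\begin{equation}
S\equiv\Prob(a+V\ge s)+\Prob(a'+V'\ge s)\ge2h(s),\qquad
h(s)=\tfrac12\Prob(|pU_1+p'U_2|\ge s).
\label{pair}
\end{equation}
For $p=p'=0$ this follows from $a'\ge0$, so we assume $p+p'>0$.

We use two standard facts about peakedness \cite{Birnbaum}.
\begin{itemize}
\item[(i)] The sum $\alpha_1U_1+\alpha_2U_2$ has an even density that is nonincreasing
on the positive axis. The probability of an interval of given length therefore does not
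increase as its center moves away from zero. Also, $h$ is convex on $[0,\infty)$.
\item[(ii)] $\Prob(|\alpha_1U_1+\alpha_2U_2|\ge s)$ is nondecreasing in each
$\alpha_i$. To see this, condition on $U_i$ and apply (i) to the other term.
\end{itemize}
By (ii), both $\Prob(V\ge t)$ and $\Prob(V'\ge t)$ are at least $h(t)$ for $t\ge0$.
There are three cases.

If $a\ge0$, each term of $S$ is at least $h(s)$.

If $-s\le a<0$, then $S\ge h(s+|a|)+h(s-|a|)\ge2h(s)$ by convexity.

If $a<-s$, then $w_2<0$. Put $\rho=c_2/c_1\le1$. Because $w/\sqrt{1+w^2}$ is
increasing, $\rho w_1\ge|w_2|$. We also have $\rho|w_2|\le w_1$. Hence
\begin{equation}
\rho a'=\delta'\rho w_1-\delta\rho|w_2|\ge\delta'|w_2|-\delta w_1=|a| .
\end{equation}
The coefficients of $\rho V'$ are $p'c_2$ and $p\rho c_2\le pc_1$. By (ii), $\rho V'$
is at least as concentrated around zero as $V$. Since $s-|a|<0$, we obtain
\begin{equation}
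\Prob(a'+V'\ge s)\ge\Prob(\rho V'\ge s-|a|)\ge\Prob(V\ge s-|a|)=\Prob(V\le|a|-s).
\end{equation}
Adding $\Prob(V\ge|a|+s)$ and using (i), we find
\begin{equation}
S\ge1-\Prob\big(\big|V-|a|\big|<s\big)\ge\Prob(|V|\ge s)\ge2h(s).
\end{equation}
This proves Eq.~(\ref{pair}). Averaging over the pair of outcomes gives
Eq.~(\ref{bound2}).

At $s=0$ all dependence on the decays disappears. Integrating over the production, we
get
\begin{equation}
\sigma(\met\ge x)\ \ge\ \frac12\,\sigma\Big(Q_T\ge\frac Mm\,x\Big).
\label{half}
\end{equation}
The cross section on the right is the MET signal of an LSP at rest in the squark frame,
which is the case studied in Ref.~\cite{corridor}. No arrangement of intermediate
states can remove more than half of it.

The constant $1/2$ cannot be raised in a bound valid for all production spectra. Take a
two-body decay with $p\to0^+$ at fixed $Q_T=Mx/m$. The mean of the projection exceeds
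$x$ by $O(p^2)$, while its symmetric spread is $O(p)$. The perpendicular component
changes $\met$ only at $O(p^2)$. The probability of $\met\ge x$ thus tends to $1/2$.

The two results are complementary, since either $m$ or $\sqrt{\bar E^2-m^2}$ in
Eq.~(\ref{product}) is at least $\bar E/\sqrt2$. For a chain of two-body steps, both
momentum scales are small only if $\bar E\ll M$. This is what happens in the light
singlino spectra of Ref.~\cite{ET}.

\subsubsection{Final states with b-jets}

The strongest constraints in Ref.~\cite{BYY} come from b-tagging. Suppose that cascade
$i$ contains a b quark, treated as massless, with energy $E_{b,i}$ in the squark frame.
We accept it if $p_T>p_b$ and $|\eta|<\eta_b$. Its direction in the squark frame is
isotropic. Equations~(\ref{abel}) and (\ref{single}), applied to its momentum alone,
show that it passes the $p_T$ cut with probability at least
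$(1-p_b/E_{b,i})_+^{1/2}$.

For the angular cut, let $y_i$ be the squark rapidity. In the longitudinally boosted
frame where $y_i=0$, let the squark have velocity $\beta$ along the first transverse
axis and Lorentz factor $\gamma$. Put $\tau=\tanh\Delta\ge0$. The condition
$\eta-y_i>\Delta$ restricts the rest frame direction of the b quark to the spherical
cap $n_3-\tau\gamma\beta\,n_1>\gamma\tau$. This cap has probability
\begin{equation}
\frac12\left[1-\frac{\gamma\tau}{\sqrt{1+\tau^2(\gamma^2-1)}}\right]\le\frac{1-\tau}{2}.
\end{equation}
The same holds for $\eta-y_i<-\Delta$. For $|y_i|\le\eta_b$, the b quark is therefore
lost with probability at most
\begin{equation}
r_i=\min\left\{1,\;2-\Big(1-\frac{p_b}{E_{b,i}}\Big)_+^{1/2}
-\frac{\tanh(\eta_b-y_i)+\tanh(\eta_b+y_i)}{2}\right\}.
\end{equation}
We set $r_i=1$ if $|y_i|>\eta_b$ or if there is no b quark.

The losses on the two sides are independent, and Eq.~(\ref{bound1}) remains valid at
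fixed $E_{b,i}$. Subtracting the events that fail the b requirement, we obtain
\begin{align}
\Prob(\met>x,\ N_b\ge1)&\ge F_x(p_1,p_2)-r_1r_2,\nonumber\\
\Prob(\met>x,\ N_b\ge2)&\ge F_x(p_1,p_2)-r_1-r_2+r_1r_2 .
\label{bound3}
\end{align}
No assumption on the correlation between the b quarks and the LSPs is needed. Here
$N_b$ counts accepted b quarks, before the tagging efficiency.

\subsection{Benchmark points}

We illustrate the bounds with the four points that survived the analysis of
Ref.~\cite{BYY}. We use them because their decay tables are published, and do not
suggest that they are allowed today. All numbers below are evaluations of the formulas
above. We take $m_t=173$ GeV, $m_W=80.4$ GeV and a hadronic $W$ branching fraction of
0.674, and we neglect neutrinos from hadron decays.

For BMP1, BMP2 and BMP4 we keep only $\tilde t_1\to t\nt_1$ with a hadronic top, so
that $p_0$ is the two-body momentum. For BMP3 we keep only
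$\tilde t_1\to b\tilde\chi_1^+$, with $m_{\tilde\chi^+_1}=125$ GeV. The chargino has
momentum 150 GeV in the stop frame. Its visible products carry at most 7 GeV in its own
frame, and hence at most $7\times346/125<20$ GeV in the stop frame. Thus $p>130$ GeV
for all of its decays, including the leptonic ones.

\begin{table}[th]
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
Point & BMP1 & BMP2 & BMP3 & BMP4\\\hline\hline
$M$ (GeV) & 497 & 475 & 346 & 462\\\hline
$m$ (GeV) & 78.5 & 66.7 & 118 & 80\\\hline
Channel & $t\nt_1$ & $t\nt_1$ & $b\tilde\chi_1^+$ & $t\nt_1$\\\hline
Branching fraction $B$ & 0.417 & 0.387 & 0.285 & 0.22\\\hline
$B^2$ & 0.174 & 0.150 & 0.081 & 0.048\\\hline\hline
$f$ & 0.281 & 0.260 & 0.285 & 0.148\\\hline
$p_0$ (GeV) & 210 & 199 & 130 & 189\\\hline
$\Prob(\met>100\text{ GeV})\ge$ & 0.35 & 0.32 & 0.25 & 0.19\\\hline
$\Prob(\met>150\text{ GeV})\ge$ & 0.27 & 0.23 & 0.03 & 0.12\\\hline
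\end{tabular}
\end{center}
\caption{Guaranteed fractions of all stop pair events that pass a MET cut, from
Eq.~(\ref{mixed}) and rounded down. The masses and branching fractions are those of
Ref.~\cite{BYY}.}
\label{bmp}
\end{table}

The results are listed in Table~\ref{bmp}. At $x=100$ GeV, the guaranteed fraction is
two to four times $B^2$, which is the whole rate of the symmetric channel before any
cut. Sharing the width among many cascades thus dilutes the MET signal much less than
the factor $B^2$ suggests.

The mode $\tilde t_1\to b\tilde\chi_1^+$ with a small chargino--neutralino splitting
was emphasized in Ref.~\cite{BYY}. Consider BMP3 events in which both stops decay in
this way and have $|y_i|\le1$. For $p_b=20$ GeV and $\eta_b=2.5$ we find $r_i<0.118$.
By Eq.~(\ref{bound3}), at least 42\% of these events have $\met>150$ GeV and
$N_b\ge1$. At least 21\% have $\met>150$ GeV and $N_b\ge2$.

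The bounds are weak when the cascade is soft. In BMP1, the step $\nt_2\to\nt_1H_2$ has
a decay momentum of only 25 GeV. For $\tilde b_1\to tW\nt_1$ without neutrinos at the
same point, Eq.~(\ref{triangle}) gives $66<p<138$ GeV.

The recoil bound needs no decay table. For the point OFF1 of Ref.~\cite{Bagnaschi},
with $M=200$ GeV and $m=123.3$ GeV, at least half of the events have
$\met\ge0.61\,Q_T$. This remains true for any chargino mass, and if singlet states are
inserted in the chain.

\section{Conclusions}

We have obtained lower bounds on the MET signal of stop and sbottom pairs that apply to
all prompt, R-parity conserving cascades of the NMSSM. Equation~(\ref{sharp}) is the
optimal bound for a given minimal invisible momentum. Equation~(\ref{half}) depends
only on the squark and LSP masses, and its constant is optimal.
Equations~(\ref{mixed}) and (\ref{bound3}) include mixed decays and b-jets.

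These results show how a single measurement could constrain all cascades at once. Let
$\sigma_{95}(x)$ be an upper limit on new contributions to the cross section for
$\met>x$, with no further selection. Let $\sigma$ be the squark pair cross section and
$f(p_0)$ the fraction of decays with $p\ge p_0$. The second entry of Eq.~(\ref{Fdef})
then requires
\begin{equation}
1-[1-f(p_0)]^2\le\frac{\sigma_{95}(x)}{\sigma\sqrt{1-x/p_0}}
\qquad\text{for all }p_0>x .
\end{equation}
Equation~(\ref{half}) requires $\sigma(Q_T>Mx/m)\le2\sigma_{95}(x)$.
Equation~(\ref{bound3}) plays the same role for a selection with b-jets.

We know of no published limit of this inclusive form. The existing searches veto
leptons or extra jets, or require an azimuthal separation between the jets and MET. The
efficiency of those cuts depends on the visible part of the cascade, and we have not
bounded it. We therefore have not closed the light stop/sbottom parameter space. A
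limit on b-jets plus MET that is summed over lepton and jet multiplicities and over
azimuthal separations would allow the bounds derived here to be applied to data.

\begin{thebibliography}{99}
\bibitem{higgs} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration,
arXiv:1207.7235.
\bibitem{natural} M.~Papucci, J.~T.~Ruderman and A.~Weiler, arXiv:1110.6926.
\bibitem{review} U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira, arXiv:0910.1785.
\bibitem{BYY} X.-J.~Bi, Q.-S.~Yan and P.-F.~Yin, arXiv:1209.2703.
\bibitem{direct} CMS Collaboration, arXiv:2107.10892; ATLAS Collaboration,
arXiv:2101.12527. For a search that includes Run 3 data, see ATLAS Collaboration,
arXiv:2603.16191.
\bibitem{cascade} ATLAS Collaboration, arXiv:2006.05880; CMS Collaboration,
arXiv:2001.10086.
\bibitem{smodels} S.~Kraml {\it et al.}, arXiv:1312.4175; M.~Papucci, K.~Sakurai,
A.~Weiler and L.~Zeune, arXiv:1402.0492; F.~Ambrogi {\it et al.}, arXiv:1707.09036.
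\bibitem{Bagnaschi} E.~Bagnaschi, G.~Corcella, R.~Franceschini and D.~Sengupta,
arXiv:2312.09794.
\bibitem{FanReece} J.~Fan and M.~Reece, arXiv:1401.7671; see also R.~Essig, P.~Meade,
H.~Ramani and Y.-M.~Zhong, arXiv:1707.03399.
\bibitem{BatellJung} B.~Batell and S.~Jung, arXiv:1504.01740.
\bibitem{Evans} J.~A.~Evans, Y.~Kats, D.~Shih and M.~J.~Strassler, arXiv:1310.5758.
\bibitem{stealth} J.~Fan, M.~Reece and J.~T.~Ruderman, arXiv:1105.5135.
\bibitem{ET} U.~Ellwanger and A.~M.~Teixeira, arXiv:1406.7221.
\bibitem{threshold} See, for example, G.~F.~Giudice, B.~Gripaios and R.~Mahbubani,
arXiv:1108.1800; T.~Cheng, J.~Li and T.~Li, arXiv:1407.0888.
\bibitem{corridor} K.~Hagiwara and T.~Yamada, arXiv:1307.1553; H.~An and L.-T.~Wang,
arXiv:1506.00653; S.~Macaluso, M.~Park, D.~Shih and B.~Tweedie, arXiv:1506.07885.
\bibitem{RJR} P.~Jackson, C.~Rogan and M.~Santoni, arXiv:1607.08307.
\bibitem{ChoiKim} S.~Y.~Choi and Y.~G.~Kim, Phys.\ Rev.\ D {\bf 69}, 015011 (2004).
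\bibitem{MatchevPark} K.~T.~Matchev and M.~Park, arXiv:0910.1584.
\bibitem{Birnbaum} Z.~W.~Birnbaum, Ann.\ Math.\ Statist.\ {\bf 19}, 76 (1948).
\end{thebibliography}
\end{document}
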